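# Reachability and Liveness of Communicating Timed Automata with Channel Tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider dense-time automata that exchange messages over unbounded FIFO channels. Clemente, Herbreteau, Stainer and Sutre characterized the topologies with decidable reachability when channels cannot be tested, and conjectured a characterization when receivers can test emptiness. We prove their conjecture as a special case of a more general classification. A process may atomically test any conjunction of emptiness and non-emptiness conditions on the channels of its component. Reachability is decidable if, and only if, the topology is a polyforest, every test is connected, and the sets tested for emptiness form a chain in each component. The same frontier holds for non-Zeno Büchi liveness, and both problems are Ackermann-complete on the decidable side. Without tests, reachability is polynomial-time equivalent to Petri net reachability, while liveness is only EXPSPACE-complete. The results rest on a polynomial-time equivalence with succinct counter automata that uses exactly one counter per channel.

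## 1 Introduction

Finite automata communicating over FIFO channels can simulate Turing machines [5], and their reachability problem is decidable precisely when the communication topology is a polyforest [20]. *Communicating timed automata* [16] equip each process with clocks. Since time passes at the same rate everywhere, the processes gain a second way to coordinate, and channels can no longer be kept bounded by reordering actions.

Clemente, Herbreteau, Stainer and Sutre [9] studied this model with an optional test by which a receiver checks that one channel is empty. In discrete time, they showed that reachability is decidable exactly on polyforests with at most one testable channel per component [9, Theorem 3]. In dense time, their characterization covers only topologies without tests [9, Theorem 5]. They conjectured that the discrete-time criterion remains valid with tests, and explained why their rescheduling method does not extend to that case.

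*Decidability.* We remove the test-free hypothesis and allow much more general tests. A test $(r,F,G)$ lets process $r$ check, in one step, that all channels in $F$ are empty and all channels in $G$ are non-empty. These channels may lie anywhere in the component of $r$. Our main result (Theorem 2) is that reachability is decidable if, and only if,

1. the topology is a polyforest,
2. each test reaches the channels it inspects through channels that it requires to be empty, and
3. within each component, the sets $F$ are totally ordered by inclusion.

For the tests of [9], this is the conjectured criterion. In general, it admits arbitrarily many tested channels in one component. For example, a server may poll any number of clients by priority, reading from a client only when all channels of higher priority are empty. Any process may also check that its whole component is free of pending messages. The same three conditions characterize the decidability of *liveness*, that is, the existence of a time-divergent behaviour satisfying a Büchi condition in each process.

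*Complexity.* Over a polytree with connected tests, we show that timed automata are polynomial-time equivalent to counter automata with Boolean variables (Theorem 1). Channels correspond one-to-one to counters, and the sets $F$ to zero tests. It follows that reachability and liveness are Ackermann-complete over the decidable topologies (Theorem 3).

Without tests, the two problems separate. Reachability is polynomial-time equivalent to Petri net reachability, so the exponential gap anticipated in [9, footnote 3] does not arise when the topology is part of the input. Liveness is EXPSPACE-complete, and PSPACE-complete for each fixed polyforest. For a fixed test-free polytree, reachability is PSPACE-complete with at most two channels and NEXPTIME-hard with three or more.

*Related work.* The closest result is due to Clemente [8], who attaches clocks to messages; see [1] for discrete time. He proves that reachability is decidable exactly on polyforests with at most one channel per component carrying inequality constraints. His simulation of emptiness tests separates even and odd instants, and is thus a discrete-time argument. However, a receiver's test can also be expressed by comparing the age of the next message with a local clock, so we regard the reachability part of Corollary 1 as implicit in his work. His theorem does not cover joint tests on several channels or liveness, and his reduction is exponential.

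We build on several known ideas. Letting receivers run ahead of senders, with a counter for the offset, goes back to Krčál and Yi [16] and is used in [9,8]. It is a form of local-time semantics [3,12]. Short channels suffice on untimed polytrees [20,15], and [8] combines this fact with the order of fractional parts, as we do. Our additional ingredients are a scheduling lemma that handles joint tests and infinite behaviours, and converse simulations that match it on every topology.

*Outline.* Section 2 defines the model. Section 3 relates it to counter automata, and Section 4 derives the decidability and complexity results. Section 5 lists what remains open. The longer proofs are in the appendix.

## 2 Communicating Timed Automata

A *timed automaton* [2] has finitely many locations, some initial and some final, finitely many clocks, and finitely many rules. A rule has a source, a target, an action, a guard, and a set of clocks to reset. Guards are conjunctions of constraints $x\,\#\,k$, where $\#\in\{<,\le,=,\ge,>\}$ and $k\in\mathbb N$ is written in binary.

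A *topology* is a triple $\mathcal T=\langle P,C,E\rangle$. Here $P$ is a finite non-empty set of processes, $C\subseteq P\times P$ is a set of channels, and $E$ is a set of tests. Channel $(p,q)$ has sender $p$ and receiver $q$. A *component* is a weakly-connected component of $\langle P,C\rangle$. A *test* is a triple $(r,F,G)$, where $r\in P$ and $F,G$ are disjoint sets of channels in the component of $r$. The tests of [9] are those of the form $(q,\{(p,q)\},\emptyset)$, and we call them *simple*.

The topology is *test-free* if $E=\emptyset$. It is a *polyforest* if it has no undirected cycle, where loops and pairs of opposite channels count as cycles. A *polytree* is a polyforest with one component.

**Definition 1.** *A* system *over $\mathcal T$ consists of a finite message alphabet $M$ and one timed automaton per process, with disjoint sets of clocks. An action of process $p$ is an internal action, a send $c!m$ on an outgoing channel, a reception $c?m$ from an incoming channel, or a test $(p,F,G)\in E$.*

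A configuration specifies the locations, the real values of the clocks, and a word over $M$ for each channel. A transition is either a *delay*, which adds the same non-negative real to all clocks, or the instantaneous firing of one rule whose guard holds. A send appends its message to the channel, and a reception removes its message from the front. A test $(r,F,G)$ is enabled when every channel of $F$ is empty and every channel of $G$ is non-empty. The *date* of an action is the sum of the delays before it.

A configuration is initial (resp. final) if all locations are initial (resp. final), all clocks are zero, and all channels are empty. A *run* is a path from an initial to a final configuration, and its *duration* is the sum of its delays. A *live path* is an infinite path from an initial configuration in which time diverges and every process infinitely often fires a rule with a final target. A live path need not deliver all its messages. The *reachability* and *liveness* problems ask whether a given system has a run, resp. a live path.

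The *support* of a test $(r,F,G)$ is the set of processes joined to $r$ by an undirected path of channels from $F$. It contains $r$. The test is *connected* if every channel of $F\cup G$ has an endpoint in the support. In that case the channels of $F$ have both endpoints there.

**Definition 2.** *A topology is* tame *if*

- (T1) *it is a polyforest,*
- (T2) *all its tests are connected, and*
- (T3) *any two tests $(r,F,G)$ and $(r',F',G')$ in the same component satisfy $F\subseteq F'$ or $F'\subseteq F$.*

## 3 Equivalence with counter automata

Throughout this section, $\mathcal T$ is a polytree whose tests are connected. We do not assume (T3).

*Counter automata.* A *counter automaton* has finitely many locations, of which one is initial and some are final, and finitely many counters over $\mathbb N$. Each rule does nothing, increments a counter, decrements a positive counter, or tests that all counters of a set $Z$ are zero. A *succinct* counter automaton also has Boolean variables, which rules may set or test. We call the automaton *explicit* if it has none.

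All counters and variables start at zero. A *run* ends in a final location with all counters zero. A *live path* is an infinite path from the initial configuration that visits final locations infinitely often. Zero tests are *nested* if the tested sets form a chain.

Boolean variables can store a control state of polynomially many bits, guess its successor, and evaluate a circuit that checks the guess. Hence a polynomial-space machine operating on counters can be written as a succinct counter automaton of polynomial size. Conversely, a succinct automaton expands into an explicit one of exponential size, computable in polynomial space.

A *$\mathcal T$-automaton* is a succinct counter automaton whose set of counters is $C$ and whose tested sets are among the sets $F$ with $(r,F,G)\in E$.

*Local time.* We first give a system over $\mathcal T$ a semantics in which channels hold at most one message. A *local-time state* consists of:

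- a location and a date $t_p$ for each process $p$;
- a reset date $\rho_x\le t_p$ for each clock $x$ of $p$, whose value is $t_p-\rho_x$;
- a *slot* $b_c\in M\cup\{\varepsilon,\top\}$ for each channel $c$.

The symbol $\top$ indicates a message that will never be received. Every state must satisfy

$$t_p\le t_q\qquad\text{for all }(p,q)\in C. \tag{1}$$

A step either increases a single date $t_p$ or fires a rule of a single process $p$. The guard is evaluated on the clock values above, and resetting $x$ sets $\rho_x$ to $t_p$. Communication is subject to the following conditions.

- A send $c!m$ changes $b_c$ from $\varepsilon$ to $m$, or from $\varepsilon$ to $\top$, or leaves $b_c=\top$ unchanged.
- A reception $c?m$ changes $b_c$ from $m$ to $\varepsilon$.
- A test $(r,F,G)$ requires $b_c=\varepsilon$ and $t_p=t_q$ for all $c=(p,q)\in F$, and $b_c\ne\varepsilon$ for all $c\in G$.

Initially, locations are initial, dates are zero, and slots are $\varepsilon$. A local-time run of duration $\theta$ ends with final locations, all slots $\varepsilon$, and all $t_p$ and $\rho_x$ equal to $\theta$. An infinite local-time path is live if every $t_p$ diverges and every process infinitely often fires a rule with a final target.

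**Lemma 1 (Scheduling).** *A system over $\mathcal T$ has a run of duration $\theta$ if, and only if, it has a local-time run of duration $\theta$. It has a live path if, and only if, it has a live local-time path.*

The proof is in Appendix A.1. It never changes the date of an action. This avoids the obstacle of [9, Appendix D.2], which comes from moving actions into fixed time slots.

*From timed automata to counter automata.* For a real $a$, let $\langle a\rangle=\lfloor a\rfloor+\lceil a\rceil$. Then $\langle -a\rangle=-\langle a\rangle$, and for each integer $k$ we have $a\,\#\,k$ iff $\langle a\rangle\,\#\,2k$. Let $K$ be the largest constant in the guards. The *dates* of a local-time state are the $t_p$, the $\rho_x$, and the constant $0$.

We abstract a local-time state by the counter values $\langle t_q-t_p\rangle$, one for each channel $(p,q)$, and by a control state recording

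- the locations and the slots,
- the total preorder on the dates given by their fractional parts, and
- the number $\min(\langle t_p-\rho_x\rangle,\,2K+1)$ for each clock $x$ of each process $p$.

The control state has polynomially many bits. Condition (1) says exactly that the counters are non-negative. The equalities required by a test $(r,F,G)$ say exactly that the counters in $F$ are zero. Everything else about the firing of a rule is determined by the control state, and firing changes no counter.

To simulate an increase of $t_p$, consider the integer translates of all the other dates. They cut the real line into *cells*, which are points and open intervals. Moving $t_p$ within its cell does not change the abstraction. An *elementary delay* moves $t_p$ into the next cell, in one of two ways:

- If $t_p$ shares its class in the preorder with another date, it leaves that class and forms a new class immediately after it.
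- Otherwise it joins the next class, or the class of $0$ if its own class was the last.

In both cases, $\langle t_p-a\rangle$ increases by one for each other date $a$ in the class left or joined, and is unchanged for the remaining dates. So the new control state and the counter updates depend only on the old control state. The elementary delay respects (1) iff no counter becomes negative.

Every increase of $t_p$ splits into finitely many elementary delays and moves within cells, all respecting (1). Conversely, an enabled abstract step can be performed from *every* local-time state with that abstraction. Thus finite and infinite paths transfer in both directions.

Since $\mathcal T$ is connected, a state ends a run iff its locations are final, its slots are $\varepsilon$, and its clock values and counters are zero. Call an elementary delay a *tick of $p$* if it increases $\langle t_p\rangle$. Each process ticks exactly $\langle\theta\rangle$ times in a run of duration $\theta$, and $t_p$ diverges iff $p$ ticks infinitely often. Liveness is therefore a conjunction of $2|P|$ Büchi conditions, which a round-robin index turns into one. Together with Lemma 1, this proves the following.

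**Proposition 1.** *Reachability and liveness for systems over $\mathcal T$ reduce in polynomial time to the same problems for $\mathcal T$-automata. For reachability, one extra untested counter can accumulate $\langle\theta\rangle$, where $\theta$ is the duration of the simulated run.*

*From counter automata to timed automata.* Let $\mathcal C$ be a $\mathcal T$-automaton. As in the simulation on stars in [9], counters will be encoded by lags between processes.

Each process goes through rounds $n=0,1,\dots$, which it times with one clock. It keeps a location of $\mathcal C$ in its control, starting with the initial one. At the start of a round it guesses a rule $\delta$ leaving this location. If the location is final, it may guess the symbol $\mathsf{stop}$ instead. Without letting time pass, it sends its guess on every outgoing channel and receives the same symbol from every incoming channel.

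After $\mathsf{stop}$, the process resets all its clocks and enters its only final location, which has no outgoing rule. Otherwise it stores the target of $\delta$, and the round proceeds as follows.

- *Length.* Removing a channel $c$ splits $\mathcal T$ into a sender side and a receiver side. If $\delta$ increments $c$, the round lasts $4$ time units on the receiver side. If $\delta$ decrements $c$, it lasts $4$ on the sender side. In all other cases it lasts $2$.
- *Zero tests.* If $\delta$ tests $F$, we fix a test $(r,F,G)\in E$. Process $r$ performs it one time unit after the start of its round. On each channel of $G$, the sender appends a dummy message at the start of its round, after its guess. The receiver consumes the dummy at the end of its own round.
- *Boolean variables.* One designated process has a clock $x_b$ for each variable $b$, whose value at the start of each round is the value of $b$. Tests of $b$ become guards. In a round of length $\lambda$, the process scans the variables at offset $\lambda-1$. It resets $x_b$ if the next value of $b$ is $1$, reading the old value as $x_b-(\lambda-1)$. At offset $\lambda$ it scans them again and resets those with $x_b\ge2$.

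For liveness we omit $\mathsf{stop}$. The final locations of a process are then those that start a round with a final location of $\mathcal C$ stored. Both systems have polynomial size, and Appendix A.2 proves them correct.

**Proposition 2.** *Reachability and liveness for $\mathcal T$-automata reduce in polynomial time to the same problems for systems over $\mathcal T$.*

All these constructions are polynomial in $\mathcal T$ as well, so we obtain:

**Theorem 1 (Equivalence).** *Over polytrees $\mathcal T$ with connected tests, fixed or given as input, reachability (resp. liveness) for systems over $\mathcal T$ is polynomial-time equivalent to reachability (resp. liveness) for $\mathcal T$-automata.*

## 4 Decidability and complexity

We use the following results on explicit counter automata. Those without zero tests are vector addition systems with states.

- **(K1)** With nested zero tests, reachability is decidable [22]. It is solvable in Ackermannian time, and in primitive recursive time for each fixed number of counters [13].
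- **(K2)** Without zero tests, reachability is Ackermann-hard [10,17], and reaching a given location is EXPSPACE-hard [18].
- **(K3)** Without zero tests, liveness of an automaton of size $n$ with $d$ counters is decidable in nondeterministic space $2^{\mathrm{poly}(d)}\log n$ [14].
- **(K4)** Reachability is in NL for two counters without zero tests [11], and for one counter with zero tests [23].

*From polytrees to polyforests.* Distinct components interact only through time. A system therefore has a live path iff each component has one: project a live path onto the components, or interleave their paths by date. Likewise, it has a run iff its components have runs of a common duration.

Only $\langle\theta\rangle$ matters for a duration $\theta$. If $\langle\theta\rangle=\langle\theta'\rangle$, there is an increasing bijection $f$ of $\mathbb R$ with $f(0)=0$, $f(a+1)=f(a)+1$ and $f(\theta)=\theta'$. It satisfies $\langle f(a)-f(b)\rangle=\langle a-b\rangle$. Applying $f$ to all dates thus turns a run of duration $\theta$ into one of duration $\theta'$.

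**Proposition 3.** *Over tame topologies, reachability reduces in polynomial time to reachability for succinct counter automata with nested zero tests. The reduction uses one counter per channel and one per component. It uses no zero test if the topology is test-free.*

*Proof.* Let $C_1,\dots,C_k$ be the channel sets of the components. As in the proof of [9, Theorem 3], we run the automata of Proposition 1 one after the other. The $i$-th accumulates its value $\langle\theta_i\rangle$ in a counter $y_i$. A final loop decrements all the $y_i$ together, so that acceptance forces them to be equal.

The counters in $C_i$ are not modified after phase $i$. In a run, they are therefore zero from then on. So we may replace each zero test on $F$ in phase $i$ by a zero test on $C_1\cup\dots\cup C_{i-1}\cup F$. By (T3), these sets form a chain. ∎

*From liveness to reachability.* The next lemma is the usual lasso argument; see [4] for the case of one tested counter.

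**Lemma 2.** *For explicit counter automata with nested zero tests, liveness reduces in polynomial time to reachability, with twice as many counters.*

*Proof.* We claim that a live path exists iff there are a set $Z$, empty or tested by some rule, and a path from the initial configuration of the form
$$\cdots\to(\ell,u)\to^{+}(\ell,v)$$
such that $u\le v$, the vectors $u$ and $v$ agree on $Z$, and the part from $(\ell,u)$ to $(\ell,v)$ visits a final location and tests only subsets of $Z$.

Such a part can be repeated forever. Conversely, given a live path, let $Z$ be the largest set tested infinitely often, or $\emptyset$ if there is none. From some point on, only subsets of $Z$ are tested. Beyond that point, choose infinitely many configurations that share a location, vanish on $Z$, and are separated by visits to final locations. Dickson's lemma gives two of them with $u\le v$.

To check the criterion, guess $Z$ and $\ell$, and give each counter $x$ an untested copy $\bar x$. Update both during the first part, and only $x$ during the second. Finally, allow joint decrements of $x$ and $\bar x$, and decrements of $x$ alone when $x\notin Z$. All counters can be brought to zero iff $u\le v$ with equality on $Z$. ∎

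*Undecidable topologies.* Each condition of Definition 2 is necessary. When (T1) or (T2) fails, some channel can serve as a queue whose two ends are kept in agreement by other means. When (T3) fails, two counters can be tested independently. Appendix B.1 gives the reductions.

**Proposition 4.** *If $\mathcal T$ is not tame, then reachability and liveness are undecidable for systems over $\mathcal T$.*

*Decidability and complexity results.* We can now state the characterization.

**Theorem 2 (Decidability).** *For every topology $\mathcal T$, the following are equivalent:*

1. *reachability is decidable for systems over $\mathcal T$;*
2. *liveness is decidable for systems over $\mathcal T$;*
3. *$\mathcal T$ is tame.*

*Proof.* Let $\mathcal T$ be tame. Reachability is decidable by Proposition 3, expansion of the Boolean variables, and (K1). Liveness is checked component by component, using Proposition 1, expansion, Lemma 2 and (K1). The zero tests are nested by (T3). The converse implications are Proposition 4. ∎

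Simple tests are connected, and singletons form a chain only if they coincide. This gives the statement conjectured in [9, Section 5], together with its analogue for liveness.

**Corollary 1.** *For a topology with only simple tests, dense-time reachability (resp. liveness) is decidable if, and only if, the topology is a polyforest with at most one testable channel in each component.*

**Theorem 3 (Complexity).**

1. *When a tame topology is part of the input, reachability and liveness are Ackermann-complete. For each fixed tame topology, both are primitive recursive.*
2. *When a test-free polyforest is part of the input, reachability is polynomial-time equivalent to Petri net reachability, and liveness is EXPSPACE-complete. For each fixed test-free polyforest, liveness is PSPACE-complete.*
3. *For a fixed test-free polytree, reachability is PSPACE-complete if there are at most two channels, and NEXPTIME-hard otherwise. For the polytree with one channel, it is PSPACE-complete whatever the tests.*

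*Proof.* We take lower bounds from Proposition 2, using a directed path of processes when the topology is part of the input. Boolean variables alone make both problems PSPACE-hard over every topology.

(1) The algorithms of Theorem 2 apply (K1) to automata of exponential size. Their number of counters depends only on the topology. This gives the upper bounds. Reachability is Ackermann-hard by (K2), even without tests.

For liveness, take an automaton without zero tests and add a counter holding the sum of the others. From each final location, test this counter for zero and move to a new location with an idle loop. Make the new location the only final one. The result is live iff the original automaton has a run, and it needs just one simple test.

(2) A succinct counter automaton without zero tests is a Petri net, with one place per counter, one per location, and two per Boolean variable. Conversely, such automata simulate Petri nets with polynomial overhead. Propositions 2 and 3 give the equivalence.

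For liveness, apply (K3) to the expansion of each automaton from Proposition 1, recomputing its bits on demand. This takes nondeterministic space $2^{\mathrm{poly}(|C|)}$ times a polynomial in the input size, and Savitch's theorem gives both upper bounds. EXPSPACE-hardness follows from (K2) by making the target the only final location and giving it an idle loop.

(3) For the upper bounds, apply (K4) in the same way to the expansion of the automaton from Proposition 1. NEXPTIME-hardness follows from Proposition 2 and Lemma 3 below. ∎

**Lemma 3.** *Reachability is NEXPTIME-hard for succinct counter automata with three counters and no zero tests.*

The proof is in Appendix B.2.

*Remark 1.* Two recent preprints [6,24] place reachability for three counters without zero tests in PSPACE. With Theorem 1, their result gives an EXPSPACE upper bound for test-free polytrees with three channels. Nothing above depends on it.

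## 5 Conclusions and future work

We have determined which topologies have decidable reachability and liveness in dense time, for arbitrary conjunctions of emptiness and non-emptiness tests within a component. We have also determined the complexity of both problems over the decidable topologies.

Two questions remain. First, we do not identify the exact complexity class for every fixed topology. For polytrees, Theorem 1 shows that this is the same question as for succinct counter automata of fixed dimension. Second, our tests cannot inspect channels in a component other than the tester's. Such tests would let components signal to each other without any channel between them, and we do not know the resulting frontier.

## A Proofs of Section 3

### A.1 Proof of the Scheduling Lemma

*From local time to global time.* Take a local-time run or live path. Give each action the date $t_p$ of the process firing it. Sort the actions by date, keeping the original order among equal dates, and insert the delays between them. For a run, add a last delay up to its duration. For a live path, only finitely many actions lie below any given date, so sorting yields an infinite sequence with divergent dates. Each process fires the same rules at the same dates as before, so only the channel conditions need checking.

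Fix a channel $c=(p,q)$. Say that an action *concerns* $c$ if it sends on $c$, receives from $c$, or is a test with $c\in F\cup G$. When such an action is fired, its date $\eta$ satisfies $t_p\le\eta\le t_q$. For a test, this holds because all processes of the support have the same date and one of $p,q$ is in the support. Moreover, $\eta=t_p$ for a send, $\eta=t_q$ for a reception, and $\eta=t_p=t_q$ for a test with $c\in F$.

Since $t_p$ and $t_q$ never decrease, sorting has three properties:

- a send on $c$ stays before every later action concerning $c$;
- a reception from $c$ stays after every earlier action concerning $c$;
- a test with $c\in F$ keeps its position relative to all sends and receptions on $c$.

In the local-time path, the $k$-th reception on $c$ follows the $k$-th send and reads its message. This remains true after sorting. A test with $c\in F$ is still preceded by equally many sends and receptions, so it finds $c$ empty. A test with $c\in G$ still follows the send that filled the slot and precedes the matching reception, if there is one. So it finds $c$ non-empty. Finally, a local-time run receives every message it sends. The sorted sequence is therefore a run of the same duration, resp. a live path.

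*From global time to local time.* Let $\pi$ be a run or a live path, with delays $d_1,d_2,\dots$. We turn $\pi$ into a set of events and order them in four steps.

**Step 1: events.** For a channel $c=(p,q)$, let $u_k$ and $v_k$ be the positions in $\pi$ of its $k$-th send and $k$-th reception. Put $\infty$ for a missing position, and let $v_0=0$. The $k$-th send is *filling* if $v_{k-1}<\infty$. Thus the filling sends are those whose message is received, and the first one whose message is not.

Each event has a set of participants, and each participant sees it at some position:

- For each $p$ and $j$, there is an event $(p,j)$. Only $p$ sees it, at the position of $d_j$.
- An internal action or a non-filling send is seen only by the process firing it, at its position.
- A test is seen by all processes of its support, at its position.
- A filling $k$-th send on $(p,q)$ is seen by $p$ at $u_k$, and by $q$ just after $\max(u_k,v_{k-1})$.
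- The $k$-th reception on $(p,q)$ is seen by $q$ at $v_k$, and by $p$ just before $\min(u_{k+1},v_k)$.

Here "just after" and "just before" refer to the gaps between consecutive transitions of $\pi$. Let $V_p$ be the set of events seen by $p$. Order it by position, breaking ties within a gap arbitrarily, and call this order $<_p$.

For $c=(p,q)$, the filling sends and the receptions on $c$ alternate in both $<_p$ and $<_q$: first send, first reception, second send, and so on. A *window* of $c$ extends from a filling send to the matching reception, or to the end if there is none. We have:

$(\ast)$ *A test seen by an endpoint of $c$ lies in a window of $c$, in that endpoint's order, iff $c$ is non-empty when the test is fired in $\pi$.*

Indeed, a test in the $k$-th window lies between $u_k$ and $v_k$, so $c$ is non-empty. Conversely, suppose that $c$ is non-empty at the test. For $q$, the test lies in the window of the oldest pending message. For $p$, it lies in the window of the latest filling send before it.

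**Step 2: one channel.** Let $c=(p,q)$. The events shared by $p$ and $q$ are the filling sends and receptions on $c$, and the tests whose support contains both processes. Such a test has $c\in F$, because $\mathcal T$ is a tree. It is thus fired after exactly $k$ sends and $k$ receptions on $c$, for some $k$. Both $p$ and $q$ see it after the $k$-th reception and before the next send. Hence $<_p$ and $<_q$ agree on shared events. Also, $p$ never sees a shared event at a later position than $q$ does.

Cut $V_p$ and $V_q$ into blocks at the shared events. Merge corresponding blocks by position, breaking ties in favour of $q$. This yields a linear order $<_c$ on $V_p\cup V_q$ that extends $<_p$ and $<_q$. It is finite or of type $\omega$, since every block followed by a shared event is finite.

In this order, $(q,j)$ precedes $(p,j)$ for all $j$. Indeed, if $(p,j)$ precedes a shared event in $<_p$, then $(q,j)$ precedes it in $<_q$. So $(q,j)$ is in an earlier block than $(p,j)$, or in the same block, where it wins the tie.

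**Step 3: the whole tree.** We build a linear order extending all the $<_c$. Start from one process $p$ with the order $<_p$, and add neighbours one at a time. Suppose that the events of a connected set $U$ of processes are ordered. Let $p'\notin U$ be joined to $p\in U$ by a channel $c$, in either direction.

The participants of any event form a connected set. So an event seen by $p'$ and by a process of $U$ is also seen by $p$. The domains of the current order and of $<_c$ therefore intersect exactly in $V_p$, and both orders restrict to $<_p$ there. Cut both at the events of $V_p$ and concatenate corresponding blocks. This gives a common linear extension. If $\pi$ is infinite, then $V_p$ is infinite, all blocks are finite, and the new order again has type $\omega$.

**Step 4: execution.** Execute the events in the resulting order. Event $(p,j)$ adds $d_j$ to $t_p$. A filling send stores its message in the slot if that message is received in $\pi$, and stores $\top$ otherwise.

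Condition (1) holds throughout, since a receiver executes each delay before its sender does. Each process fires its rules in their original order and at their original dates, so all guards hold. The alternation of filling sends and receptions enables all slot operations, and non-filling sends find $\top$ in the slot.

At a test, all processes of the support have executed exactly the delays that precede the test in $\pi$. Their dates are therefore equal. Each inspected channel has an endpoint in the support, so its slot satisfies the test by $(\ast)$. We obtain a local-time run of the same duration, resp. a live local-time path. ∎

### A.2 Proof of Proposition 2

*From the system to $\mathcal C$.* Consider a run or live path of the constructed system. In a run, every process reaches $\mathsf{stop}$. In a live path, every process completes infinitely many rounds. Since channels are FIFO and $\mathcal T$ is connected, all processes guess the same sequence of rules $\delta_0,\delta_1,\dots$. The designated process ensures that this sequence respects the Boolean variables.

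Let $s_p(n)$ be the date at which $p$ starts round $n$. Let $w_n(c)$ be the net effect of $\delta_0,\dots,\delta_{n-1}$ on counter $c$. The round lengths at the two ends of a channel differ only when its counter is updated, so

$$s_q(n)-s_p(n)=2\,w_n(c)\qquad\text{for }c=(p,q). \tag{2}$$

The guess of round $n$ is sent at $s_p(n)$ and received at $s_q(n)$. Hence $w_n(c)\ge0$.

Suppose that $\delta_n$ tests $F$, using $(r,F,G)$. Then round $n$ has length $2$ everywhere, and the test is fired at $\eta=s_r(n)+1$. Let $c=(p,q)\in F$ have an endpoint that starts round $n$ at $\eta-1$. We show that $w_n(c)=0$.

- If $s_p(n)=\eta-1$, the guess of round $n$ is sent before $\eta$. As $c$ is empty at the test, $s_q(n)\le\eta$.
- If $s_q(n)=\eta-1$, the guess of round $n+1$ is received after $\eta$. As $c$ is empty at the test, it is sent no earlier than $\eta$. Thus $s_p(n)+2\ge\eta$.

In both cases (2) gives $2w_n(c)\le1$. So $w_n(c)=0$, and both endpoints start round $n$ at $\eta-1$. The test is connected, so induction on the distance from $r$ shows that $w_n$ vanishes on $F$.

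The guessed sequence is therefore a path of $\mathcal C$. For liveness, it visits final locations infinitely often. In a run, all clocks are zero at the end, so all processes stop at the same date. By (2), all counters then end at zero.

*From $\mathcal C$ to the system.* Given a run or live path of $\mathcal C$, let every process guess its rules. Schedule all actions at the prescribed dates. At equal dates, schedule senders before receivers, which is possible because $\mathcal T$ is acyclic. By (2) and non-negativity of the counters, every message is sent before it is received.

Communication takes place at even dates and tests at odd dates. Consider a test $(r,F,G)$ in round $n$, fired at date $\eta$. Since $w_n$ vanishes on $F$, all processes of the support start that round at $\eta-1$. Each channel of $F$ has delivered all its messages up to round $n$, and no later message has been sent on it. So it is empty.

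A channel $(p,q)\in G$ has an endpoint in the support, so $s_p(n)\le\eta-1\le s_q(n)$. It holds its dummy message from $s_p(n)$ to $s_q(n)+2$, and is thus non-empty at $\eta$. All tests succeed. In the finite case, (2) shows that all processes stop at the same date, with empty channels. ∎

## B Proofs of Section 4

### B.1 Proof of Proposition 4

We work in a component that violates Definition 2. Every process outside it gets no clocks and a single location, initial and final, with an internal loop.

*Failure of (T3) only.* There are tested sets $F,F'$ with channels $c\in F\setminus F'$ and $c'\in F'\setminus F$. A $\mathcal T$-automaton that never updates any other counter can test $c$ and $c'$ separately, using $F$ and $F'$. It can therefore simulate any two-counter machine [19]. Make the halting location the only final one, and give it decrementing loops and an idle loop. Reachability and liveness are then both equivalent to halting, and Proposition 2 applies.

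*Failure of (T1) or (T2).* We reduce from halting for a finite automaton $\mathcal Q$ with one initially empty FIFO queue, which is undecidable [5]. Its rules are numbered $1,\dots,k$, and each performs one enqueue or one dequeue. We may assume that the queue is non-empty after every step. To ensure this, first enqueue a fresh marker, and add at each original location a cycle that enqueues a marker and then dequeues one.

We choose a channel $d$ to hold the queue, and a forest $H$ of other channels.

- If (T1) fails, let $d$ lie on an undirected cycle. Let $H$ be a spanning tree of the component that avoids $d$.
- Otherwise, let $(r,F,G)$ be a test that is not connected, and let $c\in F\cup G$ have no endpoint in its support. The path from $r$ to the nearer endpoint of $c$ contains a channel $d\notin F$. Let $H$ be the component without $d$. It consists of two trees, one containing $r$ and the other containing $c$.

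All processes work in rounds of length $2k+2$ and keep a location of $\mathcal Q$. At offset $0$, each guesses a rule $i$ leaving that location, or $\mathsf{stop}$ if the location is halting. Guesses are compared along $H$ as in Proposition 2. At offset $1$, the sender of $d$ performs the enqueue of rule $i$, or the receiver of $d$ performs its dequeue.

On $\mathsf{stop}$, a process resets its clock and enters its only final location, which has an internal loop. In that location, the receiver of $d$ may also consume arbitrary messages from $d$.

In the second case, the test makes the two trees agree. In a round where they guess $i$, the endpoints of each channel below send and receive dummy messages at the indicated offsets.

- If $c\in F$, then $c$ holds a dummy from offset $1$ to $2i-1$, and another from $2i+1$ to $2k+1$.
- If $c\in G$, then $c$ holds a dummy from offset $2i-1$ to $2i+1$.
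- Each channel of $G\setminus\{c,d\}$ holds a dummy from offset $1$ to $2k+1$.

Process $r$, having guessed $i'$, performs the test at offset $2i'$. The condition on $c$ holds at that moment iff $i'=i$. The channels of $F\setminus\{c\}$ are empty then, and those of $G\setminus\{c,d\}$ are non-empty.

Suppose that $\mathcal Q$ halts, and let all processes follow a halting computation. At equal dates, schedule senders before receivers along $H$. All tests succeed, including when $d\in G$, since the queue is non-empty after each step. After $\mathsf{stop}$, emptying $d$ gives a run, and taking the internal loops forever with unit delays gives a live path.

Conversely, in a run or a live path every process eventually guesses $\mathsf{stop}$. Let $N$ be the first round in which some process does. In each earlier round, all processes of the component guess the same rule: messages enforce this within each tree of $H$, and the test enforces it between the two trees. The operations on $d$ occur in the order of the rounds. These $N$ rules thus form a computation of $\mathcal Q$ that ends in its halting location. ∎

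### B.2 Proof of Lemma 3

We adapt the divisibility encoding used in [7] and the controlling counter of [10]. Succinct 3SAT is NEXPTIME-complete [21, Chapter 20]. Its input is a circuit of size $n$ describing a 3-CNF formula with exponentially many variables and $m\le 2^{n}$ clauses. Let $p_i$ be the $i$-th prime. For the relevant indices, $p_i$ has polynomially many bits and can be computed in polynomial space. A number $N$ encodes the assignment in which variable $i$ is true iff $p_i$ divides $N$. Every assignment has such an encoding.

Consider the following program, with counters $x,y$ and polynomial-space control.

1. Increment $x$ any number $N$ of times.
2. For each clause in turn:
   - Guess one of its literals, say over variable $i$.
   - Move any number of units from $x$ to $y$, counting them modulo $p_i$, and test $x=0$.
   - Check that the literal holds, reading variable $i$ as true iff the count is zero.
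   - Move any number of units from $y$ to $x$, and test $y=0$.
3. Decrement $x$ any number of times, and enter the final location.

The zero tests force every transfer to move exactly $N$ units. So the program has a run iff the formula is satisfiable.

Each complete execution tests each counter exactly $m$ times. The control can therefore maintain the numbers $a_x$ and $a_y$ of tests still to come. Now omit the tests and add a third counter $z$. After each change of $x$ by $\pm1$, change $z$ by $\pm a_x$, one unit at a time. Do the same for $y$, using $a_y$. After each such update, and after each omitted test,
$$z=a_x\,x+a_y\,y+\sigma,$$
where $\sigma$ is the sum of the values that the omitted tests would have inspected so far.

The right-hand side is non-negative, so $z$ never blocks an execution. At the end, $a_x=a_y=0$, and hence $z=0$ iff every omitted test would have succeeded. The new program has three counters and no zero tests, and it has a run iff the formula is satisfiable. Its control uses polynomial space, so it can be written as a succinct counter automaton in polynomial time. ∎
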